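\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fK}{\mathfrak K}
\newcommand{\ot}{\otimes}
\newcommand{\pt}{\{\mathrm{pt}\}}
\newcommand{\red}{\mathrm{red}}
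\newcommand{\adm}{\mathrm{adm}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Primitive multiple curves in closed form]{A parametrization in closed form of primitive multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'ezet described the primitive multiple curves over a smooth projective curve $C$ recursively: the extensions of a given curve to the next multiplicity are the orbits of its automorphism group on a cohomology space. We solve this recursion when $C$ has genus $g\geq2$, for every multiplicity $n$ and every conormal bundle $L$. If $\deg L<0$, or $\deg L\geq g-1$, or $L$ is general of any degree, the non-trivial curves are parametrized, bijectively and piecewise algebraically, by a disjoint union of explicit products of a projective space and an affine space. For the other $L$ the same holds outside an explicit locus. Over that locus the affine space is replaced by the zero set of one quasi-homogeneous polynomial, modulo a cyclic group. The proof rests on a duality between sets of orbits of unipotent groups.
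\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth irreducible projective curve of genus $g$ over $\C$. A \emph{primitive multiple curve} of multiplicity $n\geq2$ over $C$ is a scheme $Y$ with $Y_\red=C$ which is locally the divisor $nC$ of a smooth surface. If $\cI$ is the ideal of $C$ in $Y$, then $L=\cI/\cI^2$ is a line bundle on $C$, and the graded algebra of $\cO_Y$ for the $\cI$-adic filtration is
\[\cA=\cO_C\oplus L\oplus\cdots\oplus L^{n-1}.\]
We say that $Y$ has \emph{type} $(C,L,n)$, and we put $d=\deg L$. The curve with structure sheaf $\cA$ is called \emph{trivial}. Isomorphisms are always required to induce the identity on $C$.

These curves were introduced by B\u anic\u a and Forster \cite{BF}; a recent application is given in \cite{ABL}. Bayer and Eisenbud \cite{BE} showed that the non-trivial curves of type $(C,L,2)$ correspond to the points of $\PP(H^1(T_C\ot L))$.

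In higher multiplicity the main result is due to Dr\'ezet \cite[5.2.7]{Dr}, who later extended it to supports of any dimension \cite{Dr2}. Let $C_{n-1}$ be a curve of multiplicity $n-1\geq2$, let $C_2$ be its double subcurve, and put $E=(\Omega_{C_2}|_C)^*$. Then the curves of multiplicity $n$ extending $C_{n-1}$ are the orbits of an action of $\Aut_C(C_{n-1})$ on $H^1(E\ot L^{n-1})$. The space, the group and the action all vary with $C_{n-1}$. The orbits are worked out in \cite{Dr} for $n=3$, when the group or the space is trivial, and, under conditions on $L$, when $C_{n-1}$ is trivial.

Here we describe all the curves of type $(C,L,n)$ at once, with no recursion and no unknown group action.

\subsection{Parametrization of primitive curves}

\subsubsection{Parameter varieties}
A \emph{family} of type $(C,L,n)$ over a variety $S$ is an $S$-scheme $\cY$ containing $C\times S$ as the closed $S$-subscheme defined by a nilpotent ideal, together with an isomorphism of graded $\cO_{C\times S}$-algebras between $\operatorname{gr}\cO_\cY$ and the pull-back of $\cA$. Such a family is flat over $S$.

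A variety $M$ is a \emph{parameter variety} for the type $(C,L,n)$ if it has a finite partition into locally closed subvarieties, each carrying a family, such that every curve of this type is isomorphic to the fibre at \emph{exactly one} point of $M$. A parameter variety exists, and it is unique up to piecewise isomorphism (Proposition \ref{unique}). The problem is to find it.

\subsubsection{The ingredients}\label{ingr}
Let $0\to\cO_C\to\At(L)\to T_C\to0$ be the Atiyah extension of $L$. Thus $\At(L)$ is the sheaf of derivations of degree $0$ of $\bigoplus_{i\geq0}L^i$. Put
\[\fg_j=\At(L)\ot L^j\quad(1\leq j\leq n-2),\qquad \fg_{n-1}=T_C\ot L^{n-1},\]
and, for $1\leq j\leq n-1$,
\[\bP_j=\PP\big(H^1(\fg_j)^*\big)=\PP\big(\Hom(\fg_j,\omega_C)\big),\qquad c_j=(j-1)(4g-4-jd).\]
Suppose that $g\geq2$. Then $\bP_j$ is empty if $jd>4g-4$. For $j\leq n-2$ we have $h^1(\fg_j)=h^1(T_C\ot L^j)+h^1(L^j)$, except when $L^j\simeq\omega_C$. In that case $h^1(\fg_j)=g$, because the Atiyah extension does not split when $d\neq0$ \cite{At}.

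Let $j=2k\leq n-2$. A non-zero section $s$ of $L^k$ defines a line subbundle $\At_s\subset\At(L)$, consisting of the derivations which annihilate $s$. The \emph{resonance locus} $R_j\subset\bP_j$ is the set of classes of morphisms $\fg_j\to\omega_C$ which vanish on $\At_s\ot L^j$ for some $s$. By Proposition \ref{reson} it is closed, and its points correspond to the pairs of effective divisors $(Z,D)$ such that
\begin{equation}\label{pairs}
Z\in|L^k|,\qquad 2Z+Z_\red+D\in|\omega_C| .
\end{equation}
If $j$ is odd or $j=n-1$, we put $R_j=\emptyset$.

\begin{thm}\label{main}
Let $g\geq2$, and let $L$ and $n$ be arbitrary. Then
\[\pt\ \sqcup\ \coprod_{j=1}^{n-1}\Big(\big((\bP_j\setminus R_j)\times\A^{c_j}\big)\ \sqcup\ M_j\Big)\]
is a parameter variety for the type $(C,L,n)$. The first point represents the trivial curve. The term $M_j$ is a constructible set over $R_j$, whose fibre over $[q]$ is $\{W_q=0\}/\mu_j$. Here $W_q$ is a quasi-homogeneous polynomial on $\A^{c_j+1}$, possibly zero, of degree $j/2$ and without linear term. It is given by formula \eqref{W}.
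\end{thm}

For most $L$ there is no resonance, and one obtains the direct analogue of the theorem of Bayer and Eisenbud.

\begin{cor}\label{clean}
Let $g\geq2$. If all the $R_j$ are empty, then
\[\mathbf M=\pt\ \sqcup\ \coprod_{j=1}^{n-1}\ \PP^{\,h^1(\fg_j)-1}\times\A^{(j-1)(4g-4-jd)}\]
is a parameter variety for the type $(C,L,n)$. This applies in each of the following cases:
\begin{itemize}
\item[--] $d<0$ or $d\geq g-1$;
\item[--] $d=0$ and $L$ has infinite order;
\item[--] $d$ is arbitrary and $L$ is general in $\Pic^d(C)$;
\item[--] $n\leq3$.
\end{itemize}
\end{cor}

In two further cases we compute the resonant terms.

\begin{thm}\label{extra}
Let $g\geq2$.

1 -- If $n=4$ or $n=5$, then for every $L$ a parameter variety is
\[\mathbf M\ \sqcup\ \big(R_2\times\C^*\times\A^{4g-4-2d}\big).\]

2 -- If $d=0$, then for every $n$ a parameter variety is
\[\mathbf M\ \sqcup\coprod_{\substack{1\leq k\leq(n-2)/2\\ L^k\simeq\cO_C}}\PP^{g-1}\times\C^*\times\A^{k(4g-4)} .\]
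\end{thm}

The Hodge--Deligne polynomial is additive, and it is non-zero on a non-empty variety. So $\mathbf M$ itself is not a parameter variety when one of these additional terms is non-empty, for instance when $L=\cO_C$ and $n\geq4$. Hence the hypothesis of Corollary \ref{clean} cannot be dropped.

\subsubsection{Examples}
For $L=\omega_C$ and $n=3$ we find $\pt\sqcup\PP^{g-1}\sqcup\pt$, in agreement with \cite[8.3]{Dr}. For a smooth plane quintic, $L=\cO_C(1)$ and any $n\geq5$, we find
\[\pt\ \sqcup\ \PP^{12}\ \sqcup\ (\PP^5\times\A^{10})\ \sqcup\ (\PP^2\times\A^{10})\ \sqcup\ \pt .\]

\subsubsection{Scope}
The parametrization depends on choices, and it does not say how the curves of one piece degenerate to those of another. When $0<d\leq g-2$ and $j\geq4$, we give the equation $W_q$ but do not analyse its zero set further. In genus $g\leq1$ the variety $\mathbf M$ is again a parameter variety, apart from two families of pairs $(C,L)$ for which we only give a normal form (see \ref{low}).

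\subsection{Neighbourhoods of curves in surfaces}

As $n$ tends to infinity, the problem becomes the formal classification of the neighbourhoods of $C$ with $C^2=-d$.

For $d<0$ neighbourhoods were classified by Il'yashenko \cite{Il} in genus $1$, and by Mishustin \cite{Mi1,Mi2} in genus $0$ and for $-d>2g-2$; see also \cite{FL}. For $d=0$, Loray, Thom and Touzet \cite{LTT} treat elliptic curves with $L$ of finite order, and Thom \cite{Th} treats $g\geq2$ and $L=\cO_C$ under a genericity assumption. For $g\geq1$ and $d>4g-4$ there is only the linear neighbourhood, by Grauert \cite{Gr}. Fibred neighbourhoods are studied in \cite{CMS}.

We know of no earlier general list in the range $0<d\leq4g-4$. Theorem \ref{main} provides one (Corollary \ref{germs}).

\subsection{Normal forms and duality}

Using the gluing construction of \cite{Dr}, we reduce the problem to a set of double cosets in a graded unipotent group. A classical argument then gives a unique normal form for each curve. This is the construction of cross-sections by jump indices, which goes back to Chevalley, Rosenlicht and Pukanszky (see \cite{Pu}); related stratifications are used in singularity theory \cite{GP}. The set of normal forms is cut out by rank conditions which we cannot solve directly.

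The new step is to replace the upper half of the gluing data by dual variables. This does not change the set of orbits, up to piecewise isomorphism. On the dual side the stabilizers are constant and the equations can be solved one after the other, except for a single equation over $R_j$.

The model for this step is Brauer's lemma, by which a finite group has as many orbits on a finite vector space as on its dual. The admissibility condition of \ref{admiss} imitates Mackey's intertwining criterion. Stopping half way imitates the polarizations of Kirillov's orbit method \cite{Ki}. No result from these theories is used.

\subsection{Plan of the following chapters}

Chapter \ref{prelim} collects facts on constructible quotients. In Chapter \ref{cosets} we pass from curves to double cosets and construct the normal forms. Chapter \ref{brackets} determines the resonance locus, and Chapter \ref{duality} establishes the duality. Theorem \ref{main} is proved in Chapter \ref{param}, together with its consequences. Chapter \ref{resterms} contains the proof of Theorem \ref{extra}.

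\subsection{Notations}

Varieties are reduced, and may be reducible. We write $\PP(V)$ for the space of lines of $V$, with $\PP^{-1}=\emptyset$, and $\mu_j$ for the group of $j$-th roots of unity. In a graded vector space, $x_i$ is the component of weight $i$ of $x$, and $\lambda\in\C^*$ multiplies $x_i$ by $\lambda^i$. Dual spaces carry the dual action.

\section{Preliminaries}\label{prelim}

\subsection{Constructible maps and quotients}

A map between constructible sets is \emph{constructible} if its graph is. Such a map is a morphism on each piece of a suitable finite partition into locally closed subvarieties. Indeed, in characteristic $0$ a bijective morphism of varieties is an isomorphism over a dense open subset; one applies this to the graph and uses noetherian induction. So a constructible bijection is the same thing as a piecewise isomorphism. We write $M\approx M'$ when there is one, and we regard a constructible set as a disjoint union of varieties.

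By Chevalley's theorem, a set or a map defined from constructible data by finitely many quantifiers over varieties is constructible. This covers all the constructions of linear algebra made below with parameters, provided that choices follow a fixed rule. We fix homogeneous bases once and for all, and we always choose the lexicographically first suitable set of coordinates.

If a group $G$ acts on a constructible set $X$, a \emph{quotient} $X/G$ is a constructible set with a constructible surjection $X\to X/G$ whose fibres are the orbits. It is unique up to piecewise isomorphism. A \emph{coordinate torus} of $\C^N$ is the set of points whose non-zero coordinates have a given set of indices.

\begin{lem}\label{tori}
Let a closed subgroup $\Lambda\subset\C^*$ act diagonally on $\C^N$, and let $X\subset\C^N$ be constructible and $\Lambda$-stable. Then $X/\Lambda$ exists. If $\Lambda=\C^*$, the map $X\to X/\Lambda$ has a constructible section. If $\Lambda$ is finite and $X$ is a union of coordinate tori, then $X/\Lambda\approx X$.
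\end{lem}

\begin{proof}
On a coordinate torus, $\Lambda$ acts through translations by a closed subgroup, and the quotient is a torus. If the subgroup is connected, it is a direct factor. If it is finite, the quotient torus has the same dimension.
\end{proof}

\subsection{Triangular actions}

Let $G$ be a unipotent algebraic group. An algebraic action of $G$ on $\C^N$ is \emph{triangular} if it has the form
\[(\phi\cdot x)_p=x_p+P_p(\phi,x_1,\dots,x_{p-1}),\qquad 1\leq p\leq N .\]
Call $p$ a \emph{jump index} of $x$ if some element of $G$ fixes $x_1,\dots,x_{p-1}$ and changes $x_p$.

\begin{lem}\label{section}
Let $\Sigma$ be the set of $x$ such that $x_p=0$ for every jump index $p$ of $x$. Then $\Sigma$ is constructible and meets every orbit exactly once. It is stable under any diagonal action of $\C^*$ which normalizes the action of $G$.
\end{lem}

\begin{proof}
On the stabilizer of $(x_1,\dots,x_{p-1})$, the function $P_p$ is a homomorphism of algebraic groups to $\C$, so it is zero or surjective. The set of jump indices is constant along orbits. We can therefore make the jump coordinates vanish one after the other. If two distinct points lie in the same orbit, the first index at which they differ is a jump index, so they cannot both belong to $\Sigma$. The other assertions follow from the definition.
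\end{proof}

In particular every $G$-stable constructible subset $X\subset\C^N$ has a quotient, namely $X\cap\Sigma$.

\section{Primitive curves and double cosets}\label{cosets}

In this chapter $g$ is arbitrary.

\subsection{Gluing}

Let $\fg$ be the sheaf of $\C$-derivations of $\cA$ which strictly raise the filtration. It is a sheaf of nilpotent graded Lie algebras. Let $t$ be a local generator of $L$, let $\partial$ be a local generator of $T_C$ extended by $\partial t=0$, and put $\theta=t\,\partial/\partial t$. The sections of weight $j$ are locally the derivations
\[t^j(u\partial+v\theta),\qquad u,v\in\cO_C ,\]
and $t^{n-1}\theta=0$. Hence $\fg=\bigoplus_{j=1}^{n-1}\fg_j$, with $\fg_j$ as in \ref{ingr}. The projection $\fg_j\to T_C\ot L^j$ is given by $u$, and its kernel is $L^j$ if $j\leq n-2$.

The exponential is a bijection from $\fg$ onto the sheaf of automorphisms of $\cA$ which induce the identity on the associated graded algebra. Its inverse is the logarithm (compare \cite[4.2.5]{Dr}). The same holds after tensoring with any $\C$-algebra.

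Cover $C$ by two affine open sets $U_0$, $U_1$, and put
\[\fK=\fg(U_0\cap U_1),\qquad\fA=\fg(U_0),\qquad\fB=\fg(U_1).\]
Then $H=\fA\cap\fB$ is $H^0(\fg)$, and $\fK/(\fA+\fB)=H^1(\fg)$. We choose a graded complement $V$ of $\fA+\fB$ in $\fK$, so that
\[H_j=H^0(\fg_j),\qquad V_j\simeq H^1(\fg_j).\]

For $\xi\in\fK$, let $Y_\xi$ be the curve obtained by gluing $\cA|_{U_1}$ to $\cA|_{U_0}$ by $e^\xi$. It is \emph{marked}, that is, endowed with an isomorphism $\cI/\cI^2\simeq L$. In the same way, a morphism from $S$ to a finite-dimensional subspace of $\fK$ defines a family over $S$.

\begin{lem}\label{glue}
Every family over an affine variety $S$ is obtained in this way. The isomorphism classes of marked curves are the double cosets in $e^{\fA}\backslash e^{\fK}/e^{\fB}$. The isomorphism classes of curves are the orbits of $\C^*$ on this set.
\end{lem}

\begin{proof}
The scheme $U_i\times S$ is affine and smooth over $S$. So the corresponding open subscheme of $\cY$ retracts onto it over $S$. The pull-back of $L$ is a projective module on $U_i\times S$, so it lifts to the ideal of $U_i\times S$. This gives a homomorphism from the pull-back of $\cA$ to $\cO_\cY$ over $U_i\times S$. It induces the given isomorphism of graded algebras, and is therefore an isomorphism. This proves the first assertion.

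An isomorphism of marked curves $Y_\xi\simeq Y_{\xi'}$ is a pair $(a,b)\in\fA\times\fB$ such that $e^{\xi'}=e^ae^\xi e^{-b}$. Finally $\Aut(L)=\C^*$, and a change of marking conjugates $e^\xi$ by a graded automorphism of $\cA$. This is the action of $\C^*$ on $\fK$.
\end{proof}

\subsection{Reduction to finite dimension}

\begin{lem}\label{finite}
Every finite-dimensional subspace of $\fK$ lies in a finite-dimensional graded subalgebra $\fk$ such that, with $\fa=\fk\cap\fA$ and $\fb=\fk\cap\fB$,
\begin{equation}\label{model}
\fa\cap\fb=H,\qquad \fk=(\fa+\fb)\oplus V .
\end{equation}
Let $K$, $A$, $B$ be the corresponding unipotent groups. Then the map $A\backslash K/B\to e^{\fA}\backslash e^{\fK}/e^{\fB}$ is bijective.
\end{lem}

\begin{proof}
We construct $\fk_i$ by induction on $i$, as the sum of $V_i$ and of finite-dimensional subspaces of $\fA_i$ and $\fB_i$. We take these large enough for $\fk_i$ to contain $H_i$, the brackets $[\fk_p,\fk_{i-p}]$, and the components of weight $i$ of the given subspace. Then \eqref{model} holds.

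By the Campbell--Hausdorff formula,
\begin{equation}\label{CH}
\log(e^ae^\xi e^{-b})_i=\xi_i+a_i-b_i+(\text{brackets of components of weight}<i).
\end{equation}
So any $\xi\in\fK$ can be moved into $V$, one weight at a time. This gives surjectivity.

Suppose that $e^{\xi'}=e^ae^\xi e^{-b}$ with $\xi,\xi'\in\fk$, and that the components of $a$ and $b$ of weight $<i$ lie in $\fk$. By \eqref{CH} and \eqref{model}, $a_i-b_i=a'-b'$ with $a'\in\fa_i$ and $b'\in\fb_i$. Then $a_i-a'=b_i-b'$ lies in $H$, so $a_i,b_i\in\fk$. By induction $a\in\fa$ and $b\in\fb$, which gives injectivity.
\end{proof}

We fix such a $\fk$. The group $G=A\times B$ acts on $K$ by $(\alpha,\beta)\cdot\gamma=\alpha\gamma\beta^{-1}$. By \eqref{model} and the Riemann--Roch theorem,
\begin{equation}\label{RR}
\dim\fk_p-\dim\fa_p-\dim\fb_p=-\chi(\fg_p)=4g-4-2pd\qquad(p\leq n-2).
\end{equation}
We identify $V_p^*$ with the space of linear forms on $\fk_p$ which vanish on $\fa_p+\fb_p$.

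\subsection{Normal forms}

Identify $K$ with $\fk$ by the exponential. Take a homogeneous basis of $\fk$, ordered by increasing weight, each vector of which lies in $V$ or in $\fa+\fb$. By \eqref{CH} the action of $G$ is triangular. Let $\Sigma$ be the cross-section of Lemma \ref{section}.

\begin{prop}\label{normal}
1 -- We have $\Sigma\subset V$. Every curve of type $(C,L,n)$ is isomorphic to $Y_\xi$ for some $\xi\in\Sigma$, which is unique up to the action of $\C^*$.

2 -- Suppose that there is no pair $l<j$ with $H_l\neq0$ and $V_j\neq0$. Then $\Sigma=V$, so the non-trivial curves correspond to the points of the weighted projective space $(V\setminus\{0\})/\C^*$.
\end{prop}

\begin{proof}
By \eqref{CH}, the indices of the basis vectors lying in $\fa+\fb$ are always jump indices. So $\Sigma\subset V$, and 1 follows from Lemmas \ref{section}, \ref{glue} and \ref{finite}.

For 2, let $V_j\neq0$, and let $(e^a,e^b)\neq1$ fix the components of $\xi$ of weight $<j$. Let $l$ be the lowest weight occurring in $(a,b)$. If $l<j$, then $a_l=b_l$ is a non-zero element of $H_l$, which is excluded. So $l\geq j$, and $\xi_j$ changes by an element of $\fa_j+\fb_j$. Hence no index of $V_j$ is a jump index.
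\end{proof}

\begin{prop}\label{unique}
A variety $M$ is a parameter variety if and only if $M\approx\Sigma/\C^*$.
\end{prop}

\begin{proof}
Suppose that $M\approx\Sigma/\C^*$. A constructible section of $\Sigma\to\Sigma/\C^*$ gives a map $M\to V$ which is piecewise a morphism, hence the required families.

Conversely, let $M$ be a parameter variety. We may assume that its pieces are affine. By Lemma \ref{glue} the families come from a constructible map from $M$ to a finite-dimensional subspace of $\fK$. Apply Lemma \ref{finite} to the sum of this subspace and $\fk$. The condition that $m\in M$ and $\xi\in\Sigma$ define isomorphic curves then says that two points lie in the same orbit of an algebraic group. It is therefore constructible, and so is the natural bijection $M\to\Sigma/\C^*$.
\end{proof}

\section{Brackets in cohomology}\label{brackets}

In this chapter $g\geq2$. For $h\in H_l$, the map $\ad h=[h,\cdot\,]$ preserves $\fA$ and $\fB$, so it induces maps $H^1(\fg_p)\to H^1(\fg_{l+p})$. For $q\in V_j^*$ and $1\leq l<j$ we obtain a linear map
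\[\kappa^q_l:H_l\longrightarrow V_{j-l}^*,\qquad h\longmapsto q([h,\cdot\,]) .\]

\subsection{The resonance locus}

\begin{prop}\label{reson}
Let $q\in V_j^*$ be non-zero, and let $1\leq l<j$.

1 -- The map $\kappa_l^q$ is injective unless $j=2l$ and $[q]\in R_j$. In that case its kernel is a line, spanned by a section $s\in H^0(L^l)\subset H_l$.

2 -- The set $R_j$ is closed and nowhere dense in $\bP_j$. For $j=2k\leq n-2$ its points correspond to the pairs \eqref{pairs}.
\end{prop}

\begin{proof}
Put $p=j-l$, so that $1\leq p\leq n-2$. A direct computation gives
\begin{multline}\label{bracket}
\big[t^l(u\partial+v\theta),\,t^p(u'\partial+v'\theta)\big]
=t^j\big(u\,\partial u'-u'\,\partial u+p\,vu'-l\,uv'\big)\partial\\
+t^j\big(u\,\partial v'-u'\,\partial v+(p-l)vv'\big)\theta .
\end{multline}
Recall that a generically surjective morphism of vector bundles on $C$ is surjective on $H^1$. Let $h\in H_l$ be non-zero. We determine the forms $q$ which vanish on the image of $\ad h:H^1(\fg_p)\to H^1(\fg_j)$.

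Suppose first that the image $u$ of $h$ in $H^0(T_C\ot L^l)$ is non-zero. Then $ld\geq2g-2>0$, so $jd>2g-2$ and $H^1(\fg_j)=H^1(T_C\ot L^j)$. By \eqref{bracket}, the composite
\[L^p\subset\fg_p\xrightarrow{\ \ad h\ }\fg_j\longrightarrow T_C\ot L^j\]
is multiplication by $-lu$. Hence $\ad h$ is surjective on $H^1$.

Suppose now that $h=s\in H^0(L^l)$, and write $s$ also for its local coefficient. By \eqref{bracket}, $\ad s$ is the $\cO_C$-linear map
\begin{equation}\label{ads}
(u',v')\longmapsto\big(p\,s\,u',\ (p-l)\,s\,v'-(\partial s)\,u'\big),
\end{equation}
the second component being absent if $j=n-1$. It is generically surjective unless $p=l$ and $j\leq n-2$.

In this remaining case its image is locally generated by $t^j(ls\,\partial-(\partial s)\theta)$. The derivation $ls\,\partial-(\partial s)\theta$ annihilates $st^l$, so the saturation of the image is $\At_s\ot L^j$. By Serre duality, $\kappa_l^q(s)=0$ if and only if the morphism $q:\fg_j\to\omega_C$ vanishes on this subbundle. The kernel of such a $q$ determines $\partial s/s$, hence it determines $s$ up to a scalar. This proves 1.

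Let $Z$ be the divisor of $s$. The map \eqref{ads} with $p=l$ factors through a map $T_C\ot L^l\to\fg_j$ whose divisor of zeros is $Z-Z_\red$. Since $\det\fg_j=T_C\ot L^{4l}$, we get
\[\fg_j/(\At_s\ot L^j)\simeq L^{3l}(Z_\red-Z)\simeq\cO_C(2Z+Z_\red).\]
So the forms $q$ attached to $s$ make up $H^0(\omega_C(-2Z-Z_\red))$, which gives \eqref{pairs}.

By 1, $R_j$ is a degeneracy locus, hence closed. If it is non-empty, then $jd\leq2g-2$ by \eqref{pairs}. So there is a non-zero morphism $T_C\ot L^j\to\omega_C$. The corresponding $q$ has kernel $L^j$, and therefore $[q]\notin R_j$.
\end{proof}

\section{Duality for double cosets}\label{duality}

Fix $j$ with $1\leq j\leq n-1$, and put $k=\lfloor j/2\rfloor$. In this chapter, in \ref{solve} and in Chapter \ref{resterms}, we replace $\fk$, $\fa$, $\fb$ by their quotients by the weights $>j$, and keep the same notation. Let $\cQ_j=K/G$ be the resulting quotient, with its action of $\C^*$. Thus $\cQ_{n-1}=\Sigma$. We let $\cQ_0$ be a point.

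\subsection{Admissible points}\label{admiss}

For $k\leq i\leq j$, the ideal $\fn_i=\bigoplus_{p>i}\fk_p$ is \emph{abelian}, because $2(k+1)>j$. Put $N_i=\exp\fn_i$ and
\[X_i=(K/N_i)\times\fn_i^*,\qquad (\alpha,\beta)\cdot(\gamma,\ell)=(\alpha\gamma\beta^{-1},\ \ell\circ\Ad\alpha^{-1}).\]
Write $\gamma=e^\xi$ with $\xi\in\fk_1\oplus\cdots\oplus\fk_i$, and let $\ell_p$ be the restriction of $\ell$ to $\fk_p$. In the coordinates $\xi_1,\dots,\xi_i,\ell_j,\ell_{j-1},\dots,\ell_{i+1}$, the action of $G$ is triangular and that of $\C^*$ is diagonal. If $i<j$, the component $\ell_j$ is $G$-invariant.

The Lie algebra of the stabilizer of $(\gamma,\ell)$ consists of the pairs $(a,b)\in\fa\oplus\fb$ such that
\begin{equation}\label{stab}
a-\Ad(\gamma)b\in\fn_i,\qquad\ell([a,\fn_i])=0 .
\end{equation}
We call $(\gamma,\ell)$ \emph{admissible} if
\[\ell\big(a-\Ad(\gamma)b\big)=0\quad\text{for all $(a,b)$ satisfying \eqref{stab}.}\]

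If $\fn$ is an abelian ideal containing both $x$ and $a-\Ad(\gamma)b$, then
\begin{equation}\label{shift}
a-\Ad(e^x\gamma)b=a-\Ad(\gamma)b+[a,x].
\end{equation}
Indeed $(\ad x)^2=0$ and $[x,\Ad(\gamma)b]=[x,a]$. It follows that admissibility does not depend on the representative $\gamma\in K$.

Acting by $(\alpha,\beta)$ replaces the pairs $(a,b)$ by $(\Ad(\alpha)a,\Ad(\beta)b)$, and $a-\Ad(\gamma)b$ by its image under $\Ad\alpha$. So the set $X_i^\adm$ of admissible points is $G$-stable. It is also constructible and $\C^*$-stable. Note that $X_j^\adm=X_j=K$.

\subsection{Exchange of a weight with its dual}

\begin{prop}\label{exchange}
For $k<i\leq j$ there is a $\C^*$-equivariant piecewise isomorphism
\[X_i^\adm/G\ \approx\ X_{i-1}^\adm/G .\]
If $i<j$, it preserves $\ell_j$.
\end{prop}

\begin{proof}
Both $X_i$ and $X_{i-1}$ project equivariantly onto $X'=(K/N_{i-1})\times\fn_i^*$. Let $\Sigma'\subset X'$ be the $\C^*$-stable cross-section given by Lemma \ref{section}. A $G$-orbit in $X_i$ or in $X_{i-1}$ amounts to a point $y\in\Sigma'$ together with an orbit of its stabilizer $G_y$ in the fibre over $y$. We compare the two fibres.

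Write $y=(\gamma,\ell)$, with $\gamma=e^\xi$ and $\xi$ of weights $<i$. Extend $\ell$ to $\fn_{i-1}=\fk_i\oplus\fn_i$ by zero on $\fk_i$. The group $G_y$ is unipotent, hence connected. Let $\fs$ be its Lie algebra. For $(a,b)\in\fs$, the element $z=a-\Ad(\gamma)b$ lies in $\fn_{i-1}$. Define three linear maps on $\fs$:
\[\tau(a,b)=z_i\in\fk_i,\qquad\sigma(a,b)=\ell([a,\cdot\,])\in\fk_i^*,\qquad\varepsilon(a,b)=\ell(z)\in\C .\]

\emph{The fibre of $X_i$.} It consists of the points $(e^x\gamma,\ell)$ with $x\in\fk_i$. Since $N_{i-1}/N_i$ is central in $K/N_i$, the group $G_y$ acts on $x$ by translations, with differential $\tau$. So its orbits are the cosets of $\im\tau$, and the stabilizers have Lie algebra $\ker\tau$. By \eqref{shift}, applied to the abelian ideal $\fn_{i-1}$, the admissible points form the affine subspace
\[P_y=\{x\in\fk_i\ :\ \varepsilon(w)+\langle\sigma(w),x\rangle=0\ \text{ for all }w\in\ker\tau\}.\]

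\emph{The fibre of $X_{i-1}$.} It consists of the points $(\gamma,\ell+x^*)$ with $x^*\in\fk_i^*$. Since $A$ acts trivially on $\fn_{i-1}/\fn_i$, the group $G_y$ acts on $x^*$ by translations, with differential $-\sigma$. So its orbits are the cosets of $\im\sigma$, and the stabilizers have Lie algebra $\ker\sigma$. The admissible points form the affine subspace
\[P'_y=\{x^*\in\fk_i^*\ :\ \varepsilon(w)+\langle x^*,\tau(w)\rangle=0\ \text{ for all }w\in\ker\sigma\}.\]

\emph{Comparison.} Since admissibility is $G$-invariant, $P_y$ is stable under $\im\tau$ and $P'_y$ is stable under $\im\sigma$. Each of them is non-empty if and only if $\varepsilon$ vanishes on $\ker\tau\cap\ker\sigma$. In that case
\[\dim(P_y/\im\tau)=\dim\fk_i-\dim\sigma(\ker\tau)-\rk\tau=\dim\fk_i-\rk(\tau,\sigma).\]
By symmetry $P'_y/\im\sigma$ has the same dimension. Let $\Sigma'_r$ be the set of $y\in\Sigma'$ for which these two affine spaces are non-empty of dimension $r$. It is constructible and $\C^*$-stable.

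For $y\in\Sigma'_r$, intersect $P_y$ with a coordinate subspace complementary to $\im\tau$. Then apply a coordinate projection which maps this intersection bijectively onto $\C^r$. These choices depend only on $\im\tau$ and on the direction of $P_y$. They are therefore constant along the orbits of $\C^*$, which acts on $\fk_i$ by scalars. Doing the same for $P'_y$, we obtain equivariant piecewise isomorphisms
\[X_i^\adm/G\approx\coprod_r\Sigma'_r\times\C^r,\qquad X_{i-1}^\adm/G\approx\coprod_r\Sigma'_r\times\C^r ,\]
where $\C^*$ acts on $\C^r$ with weight $i$ in the first and $-i$ in the second. The constructible involution of $\C^r$ which inverts each non-zero coordinate exchanges these two actions. The resulting bijection preserves $y$, hence $\ell_j$ if $i<j$.
\end{proof}

\begin{cor}\label{step}
There is a $\C^*$-equivariant piecewise isomorphism
\[\cQ_j\ \approx\ \cQ_{j-1}\ \sqcup\ \{(\gamma,\ell)\in X_k^\adm\ :\ \ell_j\neq0\}/G .\]
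\end{cor}

\begin{proof}
The case $i=j$ gives $\cQ_j\approx X_{j-1}^\adm/G$. The points of $X_{j-1}$ with $\ell_j=0$ are admissible, and their quotient is $\cQ_{j-1}$. To the other points we apply the cases $i=j-1,\dots,k+1$.
\end{proof}

\section{Parametrization of primitive curves}\label{param}

\subsection{Solution of the dual problem}\label{solve}

Let $g\geq2$. Fix a non-zero $q\in\fk_j^*$, and let $F\subset X_k$ be the set of points with $\ell_j=q$. It is stable under $G$ and under $\mu_j$. Every pair in $\fa_j\oplus\fb_j$ satisfies \eqref{stab}. So $F$ contains no admissible point unless $q\in V_j^*$, which we now assume. We have
\[F=\bigoplus_{l=1}^kF_l,\qquad F_l=\fk_l\oplus\fk_{j-l}^*\ \ (l<j/2),\qquad F_{j/2}=\fk_{j/2}\ \ (j\text{ even}).\]
We give \emph{degree} $l$ to the coordinates of $F_l$. An element $\zeta\in\mu_j$ acts on $F_l$ by $\zeta^l$.

\begin{prop}\label{dualside}
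1 -- If $[q]\notin R_j$, then $F^\adm/G\approx\A^{c_j}$. This affine space has $2(4g-4-jd)$ coordinates of each degree $l<j/2$ and, if $j$ is even, $4g-4-jd$ coordinates of degree $j/2$.

2 -- If $[q]\in R_j$, then $F^\adm/G\approx\{W_q=0\}\subset\A^{c_j+1}$. There is one more coordinate of degree $j/2$, and $W_q$ is quasi-homogeneous of degree $j/2$ without linear term.

These bijections are $\mu_j$-equivariant and depend constructibly on $q$.
\end{prop}

\begin{proof}
\emph{The orbits.} Suppose that $(a,b)\in\fa\oplus\fb$ has no component of weight $<l$. If $l>k$, then $(e^a,e^b)$ acts trivially on $F$. If $l\leq k$, it fixes the components in $F_1,\dots,F_{l-1}$, and translates the component in $F_l$ by
\[\delta_l(a_l,b_l)=\big(a_l-b_l,\ -q([a_l,\cdot\,])\big),\]
the second entry being absent if $l=j/2$. For $l<j/2$ we have $\ker\delta_l\simeq\ker\kappa_l^q$, which is zero by Proposition \ref{reson}. For $l=j/2$ the kernel is the diagonal copy of $H_{j/2}$.

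Let $E_l\subset F_l$ be a coordinate subspace complementary to $\im\delta_l$, and put $E=\bigoplus E_l$. By successive translations, every orbit meets $E$. Suppose that $(e^a,e^b)$ maps a point of $E$ into $E$, and that the lowest weight $l$ of $(a,b)$ is at most $k$. Then $\delta_l(a_l,b_l)\in E_l\cap\im\delta_l=0$. Hence $l=j/2$ and $a_l=b_l$, and $(e^a,e^b)$ acts trivially on $F$.

Thus $E$ meets every orbit exactly once, and all points have the same stabilizer. Its Lie algebra is $\bigoplus_{p\geq j/2}\fs_p$, where
\[\fs_p=\fa_p\oplus\fb_p\ \ (p>j/2),\qquad\fs_{j/2}=\{(h,h):h\in H_{j/2}\}\ \ (j\text{ even}).\]

\emph{The equations.} Since $q\in V_j^*$, the summand $\fs_j$ imposes no condition. So $F^\adm/G$ is the subset of $E$ defined by the polynomials
\[f_{a,b}(\xi,\ell)=\ell\big(a-\Ad(e^\xi)b\big),\qquad(a,b)\in\fs_{j-l},\quad1\leq l\leq k .\]
Expanding $\Ad(e^\xi)$ shows that $f_{a,b}$ is quasi-homogeneous of degree $l$. It is therefore the sum of a polynomial on $F_1\oplus\cdots\oplus F_{l-1}$ and of a linear form on $F_l$, namely
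\[\bar f_{a,b}=\ell_{j-l}(a-b)+q([b,\xi_l]).\]
The first term is absent if $l=j/2$, since then $a=b$.

This form vanishes on $\im\delta_l$. Indeed, its value at $\delta_l(a',b')$ is
\[-q([a',a-b])+q([b,a'-b'])=-q([a',a])-q([b,b'])=0 ,\]
because $q$ vanishes on $\fa_j+\fb_j$. Hence $\bar f_{a,b}$ vanishes on $E_l$ if and only if it vanishes on $F_l$, that is, if and only if $a=b\in\ker\kappa^q_{j-l}$.

\emph{The case $[q]\notin R_j$.} By Proposition \ref{reson}, the maps $\fs_{j-l}\to E_l^*$ just defined are all injective. For $l=1,\dots,k$ in turn, the equations of degree $l$ therefore express $\dim\fs_{j-l}$ of the coordinates of $E_l$ as polynomials in the other coordinates of degree $\leq l$. The remaining coordinates identify $F^\adm/G$ with an affine space. Their number in degree $l$ is $\dim F_l-\rk\delta_l-\dim\fs_{j-l}$. By \eqref{RR} this is
\[-\chi(\fg_l)-\chi(\fg_{j-l})=2(4g-4-jd)\quad\text{if }l<j/2,\]
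and $-\chi(\fg_{j/2})=4g-4-jd$ if $l=j/2$. The total is $c_j$.

\emph{The case $[q]\in R_j$.} Here $j=2k$, and $\ker\kappa_k^q$ is spanned by a section $s$ of $L^k$. We solve as before the equations of degree $<k$, and those given by a complement of $\C s$ in $H_k$. We obtain an affine subspace $\A^{c_j+1}$ of $E$, in general non-linear, with one more coordinate of degree $k$. One equation remains:
\begin{equation}\label{W}
W_q=\ell\big(s-\Ad(e^\xi)s\big)\big|_{\A^{c_j+1}} .
\end{equation}
It is quasi-homogeneous of degree $k$, and it has no linear term because $\bar f_{s,s}=0$.

All the choices were choices of homogeneous coordinates. This gives the last assertion.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{unique} we must compute $\cQ_{n-1}/\C^*$. By Corollary \ref{step} it is the disjoint union of the point $\cQ_0$ and, for $1\leq j\leq n-1$, of the quotient by $\C^*$ of
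\[\{(\gamma,\ell)\in X_k^\adm:\ell_j\neq0\}/G .\]
The point $\cQ_0$ is the only fixed point of $\C^*$, so it corresponds to $\xi=0$, that is, to the trivial curve.

The $j$-th quotient maps to $\bP_j$ by $\ell\mapsto[\ell_j]$. Represent each point of $\bP_j$ by the vector $q$ whose first non-zero coordinate is $1$. Since $\C^*$ acts on $V_j^*$ with weight $-j$, the fibre over $[q]$ is $(F^\adm/G)/\mu_j$. By Proposition \ref{dualside}, the part over $\bP_j\setminus R_j$ is piecewise isomorphic to $(\bP_j\setminus R_j)\times(\A^{c_j}/\mu_j)$. By Lemma \ref{tori}, $\A^{c_j}/\mu_j\approx\A^{c_j}$. The part over $R_j$ is $M_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{clean}]
Only the list of cases needs proof. If $R_{2k}\neq\emptyset$, then $n\geq2k+2$ and there is a pair \eqref{pairs}. So either $L^k\simeq\cO_C$, or $L^k$ is effective and $0<kd\leq g-2$. For each $k$, this confines $L$ to a proper closed subset of $\Pic^d(C)$, with $0\leq d\leq g-2$.
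\end{proof}

\subsubsection{Genus $0$ and $1$}\label{low}
The assumption $g\geq2$ was used in the proof of Theorem \ref{main} only through Proposition \ref{reson}. Under the hypothesis of Proposition \ref{normal}, 2, all the maps $\kappa_l^q$ are trivially injective, so $\mathbf M$ is a parameter variety in any genus.

For $g\leq1$ this hypothesis holds, unless $g=0$ and $d=-1$, or $g=1$ and $L$ has finite order. Indeed, in the other cases $V=0$ if $d\geq0$, and $H_l=0$ for $l\leq n-2$ if $d<0$. (For $g=0$ and $d=-2$, use that the Atiyah extension does not split.) In the two excluded cases we have only the normal form of Proposition \ref{normal}, 1. The corresponding formal neighbourhoods are classified in \cite{Mi1,FL} and \cite{LTT}.

\subsection{Two consequences}

\begin{cor}\label{dimension}
Let $g\geq2$, and let $\nu$ be the dimension of a parameter variety for the type $(C,L,n)$. If $(n-1)d\leq2g-2$, then
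\[\nu=c_{n-1}+h^0(\omega_C^2\ot L^{1-n})-1 .\]
Otherwise, with $m=\lfloor(2g-2)/d\rfloor$,
\[\nu=c_{m+1}+\max\big\{h^0(L^m),\ h^0(\omega_C^2\ot L^{-m-1})\big\}-1 .\]
\end{cor}

\begin{proof}
Put $e_j=c_j+h^1(\fg_j)$. By \eqref{RR}, $e_{j+1}-e_j=h^1(\fg_{j+1})-h^0(\fg_j)$. Since $R_j$ is nowhere dense, the $j$-th term in Theorem \ref{main} has dimension $e_j-1$ if $\bP_j\neq\emptyset$. If $\bP_j=\emptyset$, then $e_j\leq e_{j-1}$, where $e_0=0$. Hence $\nu+1=\max(1,e_1,\dots,e_{n-1})$.

A line bundle of degree $<2g-2$ has at most $g-1$ independent sections. So if $(j+1)d\leq2g-2$, then
\[h^0(\fg_j)=h^0(L^j)\leq g-1\leq h^1(T_C\ot L^{j+1})\leq h^1(\fg_{j+1}),\]
and $e_j\leq e_{j+1}$. If $jd>2g-2$, then
\[h^0(\fg_j)\geq h^0(L^j)\geq g>h^0(\omega_C^2\ot L^{-j-1})=h^1(\fg_{j+1}),\]
and $e_j>e_{j+1}$. Also $e_1\geq1$ if $d\leq2g-2$.

In the first case the maximum is therefore $e_{n-1}$. In the second case it is $\max(e_m,e_{m+1})$ if $m\geq1$, and $\max(1,e_1)$ if $m=0$. For $m\geq1$ we have $e_m=c_{m+1}+h^0(\fg_m)$. Finally $h^0(\fg_m)=h^0(L^m)$, since either $H^0(T_C\ot L^m)=0$, or $L^m\simeq\omega_C$ and the Atiyah extension does not split.
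\end{proof}

Now consider germs of smooth complex surfaces along $C$ with conormal bundle $L$, up to biholomorphisms inducing the identity on $C$. We use the following theorem of Grauert (\cite[\S4]{Gr}, see also \cite{CM}). Suppose that $d>0$ and that $H^1(T_C\ot L^i)=H^1(L^{i-1})=0$ for all $i\geq n$. Then two germs whose divisors $nC$ are isomorphic are themselves isomorphic.

\begin{cor}\label{germs}
Let $g\geq2$, $d>0$ and $(n-1)d>4g-4$. Taking the divisor $nC$ gives a bijection from the set of classes of germs onto the set of points of the variety of Theorem \ref{main}.
\end{cor}

\begin{proof}
Compact analytic curves and their isomorphisms are algebraic, so the map is well defined. It is injective by Grauert's theorem.

For surjectivity take $U_0=C\setminus\{P\}$, a local coordinate $x$ at $P$ and a local generator $t$ of $L$. For $\xi\in\fK$, the elements $e^\xi(x)$ and $e^\xi(t)$ are polynomials in $t$. They define a biholomorphism between two neighbourhoods in $L^*$ of a small annulus around $P$, equal to the identity on the annulus. Use it to glue the germs of $L^*$ over a disc and over the complement of a smaller disc. In the resulting germ of surface, $nC\simeq Y_\xi$.
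\end{proof}

\section{The resonant terms}\label{resterms}

We prove Theorem \ref{extra}.

\subsection{Curves of multiplicity 4 and 5}

Only $R_2$ can be non-empty. For $j=2$ the polynomial $W_q$ has degree $1$ and no linear term, so it is zero. By Lemma \ref{tori},
\[M_2\approx R_2\times\A^{c_2+1}\approx(R_2\times\A^{c_2})\ \sqcup\ (R_2\times\C^*\times\A^{c_2}).\]
Since $c_2=4g-4-2d$, this proves part 1.

\subsection{The case $d=0$}

By \eqref{pairs}, $R_j$ is non-empty exactly when $j=2k\leq n-2$ and $L^k\simeq\cO_C$. It is then a linear space $\PP^{g-1}$. Let $[q]\in R_j$. We keep the notation of \ref{solve}; the section $s$ now has no zero.

For $l<k$, let $T_l$ be the quotient by $\im\delta_l$ of the common kernel in $F_l$ of the forms $\bar f_{a,b}$. It is identified with the part of degree $l$ of $\A^{c_j+1}$, so it has dimension $8g-8$. Let $T'_l\subset T_l$ be the image of $0\oplus V^*_{j-l}$.

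\begin{lem}\label{hessian}
The quadratic part of $W_q$ defines a perfect pairing $\Phi:T_l\times T_{k-l}\to\C$. The subspace $T'_l$ has dimension $4g-4$, and $\Phi(T'_l,T'_{k-l})=0$.
\end{lem}

\begin{proof}
We have $T'_l\simeq V_{j-l}^*/\kappa_l^q(H_l)$. Since $d=0$ and $L^j\simeq\cO_C$,
\[h^0(\fg_l)=h^0(L^l)=h^0(L^{j-l})=h^0(\fg_{j-l}).\]
So $\dim T'_l=-\chi(\fg_{j-l})=4g-4$.

Since $f_{s,s}$ has no linear term, the quadratic part of $W_q$ is the restriction of that of $f_{s,s}$. The latter is
\[(\ell-q)([s,\xi])+\tfrac12\,q([\xi,[s,\xi]]).\]
As $q\circ\ad s=0$, its polar form on $v=(\xi,\ell)\in F_l$ and $v'=(\xi',\ell')\in F_{k-l}$ is
\[\Phi(v,v')=\ell([s,\xi'])+\ell'([s,\xi])+q([\xi',[s,\xi]]).\]
For $v'=\delta_{k-l}(a,b)$ this equals $\ell([s,a]-[s,b])+q([[s,b],\xi])$, which is $\bar f_{[s,a],[s,b]}(v)$. The same holds with $v$ and $v'$ exchanged. So $\Phi$ descends to $T_l\times T_{k-l}$, and it vanishes on $T'_l\times T'_{k-l}$.

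Suppose that the class of $v=(\xi,\ell)$ is orthogonal to $T'_{k-l}$. Then $[s,\xi]$ is zero in $H^1(\fg_{k+l})$. By \eqref{ads}, $\ad s:\fg_l\to\fg_{k+l}$ has determinant $l(l-k)s^2$, so it is an isomorphism. Hence $\xi=a-b$ with $a\in\fa_l$ and $b\in\fb_l$. Subtracting $\delta_l(a,b)$ shows that the class of $v$ lies in $T'_l$.

Thus $T_l/T'_l\to(T'_{k-l})^*$ is injective, hence bijective by dimension. The same holds with $l$ and $k-l$ exchanged, so $\Phi$ is perfect.
\end{proof}

Write a point of $\A^{c_j+1}$ as $v=(v_1,\dots,v_k)$. If $k$ is even, use coordinates on $T_{k/2}$ adapted to $T'_{k/2}$. Let $\pi(v)\in\A^\rho$ consist of the $v_l$ with $l<k/2$ and, if $k$ is even, of the class of $v_{k/2}$ modulo $T'_{k/2}$. Then $\rho=(k-1)(4g-4)$.

Every monomial of $W_q$ has at least two factors, whose degrees add up to $k$. So if $\pi(v)=0$, then $W_q(v)=0$ by Lemma \ref{hessian}. Otherwise let $l$ be the lowest degree of a non-zero component of $\pi(v)$.
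\begin{itemize}
\item[--] If $l<k/2$, then $v_{k-l}$ occurs in $W_q(v)$ only through the non-zero linear form $\Phi(v_l,\cdot\,)$.
\item[--] If $l=k/2$, then $W_q(v)=\frac12\Phi(v_l,v_l)$, which is affine and non-constant along $T'_l$.
\end{itemize}
In both cases the equation $W_q=0$ eliminates exactly one coordinate of degree $k-l$ in the fibre of $\pi$.

So the part of $\{W_q=0\}$ with a given $l$, as well as the part where $\pi=0$, is $\mu_j$-equivariantly piecewise isomorphic to a union of coordinate tori. This holds constructibly in $q$, and Lemma \ref{tori} gives
\begin{align*}
M_j&\approx R_j\times\Big(\big((\A^\rho\setminus\{0\})\times\A^{c_j-\rho}\big)\sqcup\A^{c_j+1-\rho}\Big)\\
&\approx(R_j\times\A^{c_j})\ \sqcup\ (R_j\times\C^*\times\A^{c_j-\rho}).
\end{align*}
Since $c_j-\rho=k(4g-4)$, this proves part 2 of Theorem \ref{extra}. \qed

\end{document}
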